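\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\arr}{\overrightarrow}

\begin{document}

\title{On Integrable Orbit Equivalence of Maximal Subgroups of Thompson's Group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Thompson's group $F$, the Higman--Thompson groups $F_n$ and all
finitely generated maximal subgroups of $F$ which act minimally on $(0,1)$ are
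orbit equivalent to one another, with cocycles whose word lengths have stretched
exponential tails. In particular, these groups are $L^p$ measure equivalent for
every finite $p$, although they fall into infinitely many commensurability
classes. The proof turns the core of a subgroup into a grammar on measure spaces,
and passes from one such grammar to another by changing one rule at a time.
\end{abstract}

\section{Introduction}

Thompson's group $F$ consists of the increasing homeomorphisms of $[0,1]$ that are
linear away from finitely many dyadic points, with slopes in $2^{\Z}$ \cite{CFP}.
Replacing $2$ by $n$ gives the Higman--Thompson group $F_n$ \cite{B}. Every finite
index subgroup of $F_n$ has abelianization $\Z^n$, so no two of these groups are
commensurable.

The groups $F_n$ appear throughout the study of maximal subgroups of $F$. The first
maximal subgroups of infinite index to be found were the point stabilizers
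\cite{Sav}. Golan and Sapir \cite{GS1} then gave an example without fixed points,
isomorphic to $F_3$. In \cite{G2}, Golan showed that every maximal subgroup of
infinite index is \emph{closed}, and so is described by an automaton, its core. She
also realized $F_{p+1}$ as a maximal subgroup for each prime $p$. In \cite{G3} she
proved that all the examples then known of infinite index which act minimally on
$(0,1)$, that is, with all orbits dense, are isomorphic to groups $F_n$, and asked
whether this is always so \cite[Problem 1.4]{G3}.

It is natural to ask how much these subgroups differ from $F$ on a large scale.
The groups $F_n$ embed quasi-isometrically in one another \cite{BCS}, but to our
knowledge it is open whether any two of them are quasi-isometric. In this paper we
answer the measured version of this question, for the groups $F_n$ and for all
finitely generated maximal subgroups which act minimally.

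Two finitely generated groups are \emph{orbit equivalent} if they have essentially
free measure-preserving actions on a standard probability space $X$ with the same
orbits. For an element $g$ of either group, let $c(g,x)$ be the element of the
other group with $gx=c(g,x)x$. We call the groups \emph{tamely orbit equivalent} if
the actions can be chosen so that, for some $\alpha>0$ and all $g$ in finite
generating sets of the two groups,
\[
\int_X \exp\big(|c(g,x)|^{\alpha}\big)\,dx<\infty .
\]
Here $|\cdot|$ is word length. Such groups are $L^p$ measure equivalent for every
$p<\infty$ in the sense of Bader, Furman and Sauer \cite{BFS}; see \cite{DKLMT} for
general integrability conditions. Integrability is a geometric constraint. For
instance, all infinite amenable groups are orbit equivalent \cite{OW}, while an
$L^1$ measure equivalence preserves growth, by a theorem of Bowen \cite{A}. An
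orbit equivalence with bounded cocycles gives a bi-Lipschitz equivalence of the
groups.

\begin{Theorem}\label{thm:Fn}
For all $m,n\ge2$, the groups $F_m$ and $F_n$ are tamely orbit equivalent.
\end{Theorem}

\begin{Theorem}\label{thm:max}
Every finitely generated maximal subgroup of $F$ which acts minimally on $(0,1)$ is
tamely orbit equivalent to $F$.
\end{Theorem}

Thus, for finitely generated subgroups, the analogue of \cite[Problem 1.4]{G3} for
$L^p$ measure equivalence has a positive answer, and there is just one class. We do
not settle that problem itself, nor the question about quasi-isometries.

Both theorems come from a result on closed subgroups. Let
$\pi_{\ab}(f)=(\log_2f'(0^+),\log_2f'(1^-))$ be the abelianization map of $F$.

\begin{Theorem}\label{thm:main}
Let $G_1$ and $G_2$ be groups. Assume that each has a finite index subgroup
isomorphic to a finitely generated closed subgroup of $F$ which acts minimally on
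$(0,1)$ and whose image under $\pi_{\ab}$ has rank two. Then $G_1$ and $G_2$ are
tamely orbit equivalent.
\end{Theorem}

By \cite{G4}, the rank condition here is equivalent to finite presentability. Since
$F$ is not amenable \cite{O,KL}, the theorem of Ornstein and Weiss does not apply
to these groups. Our proof makes no use of non-amenability. We have not found
earlier results on integrable measure equivalence between Thompson groups. Among
non-amenable groups, flexibility results in a similar spirit are known for
right-angled Artin groups and graph products \cite{HH,EH} and for Baumslag--Solitar
groups \cite{GPTTW}.

The core of a closed subgroup gives a system of equations $v=v_0v_1$, which for $F$
is essentially the equation $x=x^2$. We read these equations as isomorphisms of
measure spaces. If one equation is rewritten using only the others, the equivalence
relation which they generate does not change. This is a measurable form of the
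moves on directed $2$-complexes of Guba and Sapir \cite{GuSa}, and it resembles an
Andrews--Curtis move. Once the dyadic points are given random labels, there are
enough such moves to reach a system which retains no information about the
subgroup. The tail estimates come from a matching lemma for Bernoulli actions of
$F$. Its proof matches in stages, as is usual in finitary coding \cite{KS} and for
invariant matchings \cite{LN}.

\vskip.2cm
\textbf{Organization:} Section \ref{sec:pre} collects facts about closed subgroups
and about tails. Section \ref{sec:grammars} introduces grammars and their models,
and Section \ref{sec:matching} proves the matching lemma. Section \ref{sec:rules}
gives a criterion for replacing a rule. In Section \ref{sec:main} we apply it to the
grammar of a closed subgroup and prove the three theorems. Section \ref{sec:open}
contains a remark and some open problems.

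\section{Preliminaries}\label{sec:pre}

\subsection{Closed subgroups of $F$}

We compose functions from right to left and write $\D=\Z[\frac12]\cap(0,1)$. A
\emph{cell} is an interval $[i2^{-n},(i+1)2^{-n}]\subseteq[0,1]$. A
\emph{tree-diagram} of $f\in F$ is a pair of subdivisions of $[0,1]$ into cells such
that $f$ maps the cells of the first linearly onto those of the second. A subgroup
$H\le F$ is \emph{closed} if it contains every element of $F$ which agrees with an
element of $H$ on each cell of some subdivision. Two cells belong to the same
\emph{$H$-class} if an element of $H$ maps one linearly onto the other.

We use the following results.

\begin{Theorem}[{\cite[Theorem 1.1 and Section 5]{G2}}]\label{thm:closed}
A maximal subgroup of infinite index in $F$ is closed, and its image under
$\pi_{\ab}$ is $\Z^2$.
\end{Theorem}

\begin{Theorem}\label{thm:known}
Let $H\le F$ be finitely generated and closed, and assume that it acts minimally on
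$(0,1)$.
\begin{enumerate}
\item[$(1)$] There are finitely many $H$-orbits in $\D$ and finitely many
$H$-classes of cells {\rm(\cite[Section 6]{G1}; see also \cite[Section 1]{G4})}.
\item[$(2)$] $H$ is undistorted in $F$. That is, an element of $H$ which has a
tree-diagram with $n$ cells has word length $O(n)$ in $H$ {\rm\cite{GS3}}.
\item[$(3)$] If $\pi_{\ab}(H)=q\Z\times q\Z$ with $q\ge1$, then the $H$-orbit of a
pair $x<y$ in $\D$ is determined by the orbits of $x$ and of $y$
{\rm\cite[Sections 3 and 5]{G4}}.
\end{enumerate}
\end{Theorem}

The classes in (1) are the states of the core of $H$. We call $H$ \emph{admissible}
if it satisfies all the hypotheses of Theorem \ref{thm:known}, including that of (3).

\begin{Lemma}\label{lem:admissible}
Let $G\le F$ be finitely generated and closed. If $G$ acts minimally and
$\pi_{\ab}(G)$ has rank two, then $G$ has an admissible subgroup of finite index.
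\end{Lemma}

\begin{proof}
Choose $q\ge1$ with $q\Z^2\le\pi_{\ab}(G)$ and let $H=G\cap\pi_{\ab}^{-1}(q\Z^2)$.
It has finite index in $G$, and it is closed as an intersection of closed subgroups.
Suppose that $H$ preserves a non-empty proper closed subset of $(0,1)$. The boundary
of this subset is non-empty and nowhere dense, and it has finitely many
$G$-translates. Their union contradicts the minimality of $G$.
\end{proof}

\subsection{The graph of an admissible subgroup}\label{ss:graph}

Let $H$ be admissible. We form a finite directed graph whose vertices are the
$H$-orbits in $\D$, called \emph{inner}, together with $\iota=\{0\}$ and
$\omega=\{1\}$. Each $H$-class of cells is an edge from the orbit of the left
endpoint to that of the right endpoint. An edge is \emph{inner} if both its
endpoints are. The class of $[0,1]$ is denoted by $r$. For an edge $v$, let
$v_0,v_1$ be the classes of the two halves of a cell in $v$. A \emph{refinement} of
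a path is obtained by finitely many replacements $v\to v_0v_1$.

\begin{Lemma}\label{lem:graph}
\begin{enumerate}
\item[$(1)$] There is a non-empty path from each vertex other than $\omega$ to each
vertex other than $\iota$. Any two non-empty paths with the same endpoints have a
common refinement.
\item[$(2)$] There is a non-empty set of inner edges, which we call
\emph{essential}, such that the edges occurring in refinements of an essential edge
are exactly the essential ones. All sufficiently small cells inside a given cell
of $(0,1)$ are essential.
\item[$(3)$] For each vertex $\tau\ne\omega$, the map $v\mapsto v_0$ has exactly one
cycle on the edges leaving $\tau$. For $\tau\ne\iota$, the map $v\mapsto v_1$ has
exactly one cycle on the edges entering $\tau$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Orbits are dense, and an interval with dyadic endpoints is a union of cells, so
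the paths exist. Given two paths with the same endpoints, choose $x<y$ in the
corresponding orbits. If one of the paths is $e_1\cdots e_n$, choose
$x=x_0<\dots<x_n=y$ in the orbits through which it passes. By Theorem
\ref{thm:known}(3), some $h_i\in H$ maps a cell of class $e_i$ onto $[x_{i-1},x_i]$.
Every small enough cell in this interval is mapped by $h_i^{-1}$ linearly onto a
cell. So every fine enough subdivision of $[x,y]$ spells a refinement of
$e_1\cdots e_n$, and likewise of the other path.

(2) Take a minimal non-empty set of inner edges closed under $v\mapsto v_0$ and
$v\mapsto v_1$. It has the first property. Each point of $(0,1)$ has a neighborhood
which some element of $H$ maps into an essential cell. The second property follows
by compactness.

(3) Extend two edges leaving $\tau$ to paths ending at $\omega$, and consider the
first edge of a common refinement. The other assertion is symmetric.
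\end{proof}

We fix edges $\ell_\tau$ and $\rho_\tau$ on the first and second cycle in (3),
respectively. For inner $\tau$ they are essential.

\subsection{Tame random variables}

A finite measure is normalized whenever we speak of probabilities. Consider a
collection of non-negative random variables $f_i$, with numbers $n_i\ge2$. We say
that $f_i$ is \emph{tame in $n_i$} if there is $\alpha>0$, independent of $i$, such
that
\[
\mathbb P(f_i>s)\le\exp(-s^\alpha)\qquad\text{whenever }s^\alpha\ge n_i .
\]
A single variable is \emph{tame} if it is tame in $2$. This means that
$\exp(f^\beta)$ is integrable for some $\beta>0$. The following facts follow from the
union bound, after decreasing $\alpha$. They require no independence. Here and
below, $C$ denotes a constant.
\begin{enumerate}
\item[(T1)] Tameness in $n$ is preserved by taking the product of two variables, the
sum of at most $n^C$ variables, and the maximum of at most $\exp(n^C)$ variables.
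\item[(T2)] Let $N$ be tame in $n$. If $f$ is tame in $N$ conditionally on data which
determine $N$, then $f$ is tame in $n$. If $g_2\le g_3\le\cdots$ and $g_j$ is tame in
$j$, then $g_N$ is tame in $n$.
\item[(T3)] Tameness in $n$ is preserved by conditioning on an event of probability
at least $\exp(-n^C)$.
\end{enumerate}

\section{Grammars and their models}\label{sec:grammars}

An \emph{alphabet} is a finite directed graph with two distinguished vertices $\iota$
and $\omega$. No edge enters $\iota$, no edge leaves $\omega$, and exactly one edge
$r$ goes from $\iota$ to $\omega$. Edges are called \emph{letters}, and each letter
$t$ has a \emph{mass} $\mu_t\in(0,\frac12]$. A \emph{word} $w$ is a path, and $\mu_w$
is the product of the masses of its letters. Vertices other than $\iota,\omega$ are
\emph{inner}, and so are words between inner vertices. A \emph{loop} is a letter
whose source is its target.

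\begin{Definition}
A \emph{family} $m$ assigns multiplicities $m(w)\in\{0,1,2,\dots\}$ to the words with
two given endpoints. We require that its \emph{mass} $\sum m(w)\mu_w$ be positive and
finite, and that the length $|w|$ be tame when $w$ has weight $m(w)\mu_w$. A
\emph{rule} for a letter $t$ is a family of mass $\mu_t$, consisting of words of
length at least two with the endpoints of $t$. These words are its \emph{right-hand
sides}. A \emph{grammar} is an alphabet with a rule $m_t$ for each letter $t$.
\end{Definition}

A word is regarded as a family with one member. In any family, $m(w)\le C^{|w|}$.

\begin{Definition}
A \emph{model} of a grammar consists of a non-atomic standard measure space $X_t$ of
mass $\mu_t$ and a measure-preserving bijection $\varphi_t\colon X_t\to X_{m_t}$ for
each letter $t$. Here
\[
X_{t_1\cdots t_n}=X_{t_1}\times\dots\times X_{t_n},\qquad
X_m=\bigsqcup_w X_w\times\{1,\dots,m(w)\}.
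\]
\end{Definition}

Every grammar has a model, since such spaces are determined up to isomorphism by
their mass. Points of $X_w$ are \emph{configurations}, and their coordinates are
\emph{pieces}. To \emph{expand} a piece $x\in X_t$ of a configuration is to replace
it by the configuration $\varphi_t(x)\in X_w$, forgetting the index in
$\{1,\dots,m_t(w)\}$. An expansion or its inverse is a \emph{move}, and its
\emph{cost} is $|w|$. Let $d(x,y)\in[0,\infty]$ be the least total cost of a sequence
of moves from $x$ to $y$. A move is \emph{$t$-free} if it does not use $\varphi_t$.
The distance $d_t$ is defined using only $t$-free moves. The moves form countably
many measure-preserving partial bijections, so we may ignore null sets.

A configuration of length at most $2n$ admits at most $2nC^j$ moves of cost $j$.
Hence
\begin{equation}\label{eq:ball}
\#\{y: d(x,y)\le n\}\le\exp(Cn^2)\qquad\text{if $x$ has length at most $n$.}
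\end{equation}

\begin{Lemma}\label{lem:ball}
Let $f$ be a tame function on $\bigsqcup_tX_t$. For $x\in X_r$, the maximum of $f$
over the pieces of all configurations within distance $n$ of $x$ is tame in $n$.
\end{Lemma}

\begin{proof}
The configurations of length at most $2n$ which have a piece with $f>s$ form a set of
measure at most $C^n\,\mathbb P(f>s)$. Since moves preserve measure, \eqref{eq:ball}
shows that the $n$-neighborhood of this set has measure at most
$\exp(Cn^2)\,\mathbb P(f>s)$.
\end{proof}

For two distances on a probability space, write $d'\preceq d$ if
$\sup\{d'(x,y):d(x,y)\le n\}$, as a function of $x$, is tame in $n$. By (T2), this
relation is transitive.

\begin{Definition}
Two models are \emph{equivalent} if their spaces $X_r$ can be identified, preserving
measure, so that $d\preceq d'$ and $d'\preceq d$. Two grammars are \emph{equivalent}
if each model of either one is equivalent to a model of the other.
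\end{Definition}

A \emph{derivation} from a word is a sequence of steps, each replacing a letter $t$
by one of the $m_t(w)$ copies of a right-hand side $w$. Its result is a
\emph{descendant} of the word. A \emph{scheme} for a word $u$ is an instruction
which, given the derivation so far, either stops or selects the next letter to
expand. Each copy of $w$ is then chosen with probability $\mu_w/\mu_t$. We require
the total cost to be tame. The results of a scheme, counted once for each
derivation, form a family $m$. In every model the scheme gives a
measure-preserving bijection $X_u\to X_m$ of tame cost.

We shall use two operations on grammars.

\begin{Lemma}[Elimination]\label{lem:elim}
Let $\mathcal T$ be a set of letters, not containing $r$. Assume that, starting from
any letter of $\mathcal T$, the process of expanding letters of $\mathcal T$ until
none remains has tame cost. Apply this process to the right-hand sides of the other
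rules, and delete $\mathcal T$. The resulting grammar is equivalent to the original
one.
\end{Lemma}

\begin{proof}
A model of the old grammar gives a model of the new one, by composition. Every model
of the new grammar arises in this way. Indeed, for $s\in\mathcal T$ take $X_s=X_m$,
where $m$ is the family produced from $s$, and define $\varphi_s$ by the first step
of the derivation.

A new move is a sequence of old moves, whose total cost is a tame function of the
expanded piece. Conversely, send each old configuration to its full
$\mathcal T$-expansion. This fixes $X_r$. It takes an old move either to no move or
to one new move, whose cost is again a tame function of the expanded piece. Now
apply Lemma \ref{lem:ball} in each model.
\end{proof}

\begin{Lemma}[Replacement]\label{lem:repl}
Let two grammars differ only in their rules $m,m'$ for one letter $t$. Assume that in
every model of the first there is a measure-preserving bijection
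$\Psi\colon X_m\to X_{m'}$ with $d_t(x,\Psi x)$ tame. Then the grammars are
equivalent.
\end{Lemma}

\begin{proof}
The condition on $\Psi$ does not involve $\varphi_t$, so it also holds in every model
of the second grammar. Pass between models by $\varphi_t'=\Psi\varphi_t$. Each move of
one model can be carried out in the other at a cost which is a tame function of the
expanded piece. Apply Lemma \ref{lem:ball}.
\end{proof}

\section{A matching lemma}\label{sec:matching}

In this section we fix a grammar and a letter $t$. All schemes are $t$-free, and all
costs are measured by $d_t$.

For families $m,m'$, write $m\approx m'$ if in every model the normalized measures on
$X_m$ and $X_{m'}$ have a coupling of tame cost. This relation is transitive, since
couplings can be glued along a common marginal. It is compatible with concatenation,
by taking products of couplings. If a family $m$ consists of words $w$ such that
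$w\approx u$ with cost tame in $|w|$, then $m\approx u$ by (T2).

\begin{Definition}
A scheme for a word $c$ is \emph{doubling} if all its results have the form $czc$
with $z$ non-empty. We call $c$ \emph{doubling} if it has such a scheme.
\end{Definition}

A doubling scheme identifies $X_c$ with $X_c\times Z\times X_c$, where $Z$ is the
disjoint union of the spaces $X_z$ over all its derivations. Let
$\zeta\colon X_c\to Z$ be the middle coordinate. Since $Z$ is non-atomic, there is a
function $U$ of $\zeta$ which is uniformly distributed in $\mathbb R/\Z$.

\begin{Lemma}\label{lem:match}
Fix a doubling scheme for $c$. Let $A,B\subseteq X_c$ be events determined by $\zeta$,
of the same probability $\varepsilon>0$. Then there is a measure-preserving bijection
$A\to B$ whose cost is tame in $2+\log(1/\varepsilon)$.
\end{Lemma}

\begin{proof}
Iterating the scheme attaches to $\xi\in X_c$ a point $\xi(I)\in X_c$ for each cell
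$I$, and a point $\zeta_p(\xi)\in Z$ for each $p\in\D$, with $\zeta_{1/2}=\zeta$. For a
subdivision into $n$ cells, the values at its cells and at its division points
identify $X_c$ with $X_c^n\times Z^{n-1}$. Thus the $\zeta_p$ are independent and
identically distributed. Moreover, tree-diagrams define a measure-preserving action
of $F$ on $X_c$ with $\zeta_{g(p)}(g\xi)=\zeta_p(\xi)$. Each generator of $F$ acts with
tame cost. By (T1),
\begin{equation}\label{eq:max}
\max_{|g|\le n}d_t(\xi,g\xi)\ \text{ is tame in }n .
\end{equation}

Say that an event is \emph{supported} in $J$ if it is determined by the $\zeta_p$ with
$p\in J$. Let $J_k=[2^{-k-2},1-2^{-k-2}]$. Choose $a_0,b_0\in F$ which are the identity
outside $J_1$ and map $J_0$ onto two disjoint subintervals of $J_0$. Choose $u\in F$
with $u(J_k)=J_{k+1}$ for all $k\ge0$. Then $a_k=u^ka_0u^{-k}$ and $b_k=u^kb_0u^{-k}$
have the same properties for $J_k\subset J_{k+1}$, and their length is $O(k+1)$.

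We match in stages. Before stage $k$, the unmatched parts $A_k\subseteq A$ and
$B_k\subseteq B$ are supported in $J_k$ and have equal probability $\varepsilon_k$. We
start with $A_0=A$ and $B_0=B$, and stop if $\varepsilon_k=0$. Let
$n=\lceil\log_2(1/\varepsilon_k)\rceil$, and let $S$ be the set of the $2^n$ positive
words of length $n$ in $a_k,b_k$. Run through the elements $h^{-1}g$ with $g,h\in S$ in
some order. For each of them, match $\xi$ to $h^{-1}g\xi$ whenever these points lie in
$A_k$ and $B_k$, respectively, and neither has been matched yet. All these elements
preserve $J_{k+1}$, so the remaining parts $A_{k+1},B_{k+1}$ are supported in $J_{k+1}$.

The intervals $g(J_k)$, $g\in S$, are disjoint, so the events $gA_k$ are independent.
Their union has probability at least $1-e^{-1}>\frac35$. The same holds for the events
$hB_k$. So the intersection of the two unions has probability at least $\frac15$. By
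construction $gA_{k+1}\cap hB_{k+1}=\emptyset$ for $g,h\in S$. Hence this intersection
is covered by the $S$-translates of $A_k\setminus A_{k+1}$ and $B_k\setminus B_{k+1}$,
and
\[
\tfrac15\le 2\cdot2^n(\varepsilon_k-\varepsilon_{k+1})
\le 4(\varepsilon_k-\varepsilon_{k+1})/\varepsilon_k .
\]
Therefore $s_k=\log(\varepsilon/\varepsilon_k)\ge k/20$, and almost every point is
eventually matched.

The elements used at stage $k$ have length at most $C(1+s_k+\log(1/\varepsilon))^2$.
The points matched at stages with $s_k>s$ form a proportion at most $e^{-s}$ of $A$.
So the length of the element applied to $\xi\in A$ is tame in $2+\log(1/\varepsilon)$.
The lemma follows from \eqref{eq:max}, (T3) and (T2).
\end{proof}

The construction is explicit, so it is measurable in any parameter on which $A$ and
$B$ depend measurably.

\begin{Corollary}\label{cor:event}
Fix a doubling scheme for $c$, and a set of its derivations of total probability
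$\varepsilon>0$. The family $m$ of their results satisfies $m\approx c$, with cost tame
in $2+\log(1/\varepsilon)$.
\end{Corollary}

\begin{proof}
These derivations form an event $A$ determined by $\zeta$. The scheme identifies $A$
with $X_m$, at a cost controlled by (T3). Choose a uniformly random arc of length
$\varepsilon$ in $\mathbb R/\Z$, and match $A$ with the event that $U$ lies in this arc.
The image of a random point of $A$ is then uniformly distributed in $X_c$.
\end{proof}

A doubling word also lets us turn couplings into bijections.

\begin{Corollary}\label{cor:bijection}
Let $c$ be doubling, and let $m\approx m'$ be families of equal mass. Then there is a
measure-preserving bijection $X_c\times X_m\to X_c\times X_{m'}$ which moves each of the
two coordinates at tame cost.
\end{Corollary}

\begin{proof}
The coupling is concentrated on the relation $d_t<\infty$, which has countable classes
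and preserves measure. So it has a density $\theta(a,b)$ with respect to the counting
measure of this relation. Since the masses are equal,
$\sum_b\theta(a,b)=\sum_a\theta(a,b)=1$.

By \eqref{eq:ball} and the bound on multiplicities, a point $a$ of length at most $n$
has at most $\exp(Cn^2)$ points $b\in X_{m'}$ within distance $n$. Under the coupling we
therefore have
\[
\mathbb P\big(\theta<e^{-s}\big)\le
\mathbb P\big(|a|>n\text{ or }d_t(a,b)>n\big)+\exp(Cn^2-s).
\]
Taking $n=\lceil s^{1/3}\rceil$ shows that $\log(1/\theta)$ is tame.

For each $a$, partition $\mathbb R/\Z$ measurably into arcs $I(a,b)$ of lengths
$\theta(a,b)$. For each $b$, partition it into arcs $I'(a,b)$ of the same lengths. Let
$\Psi_{a,b}$ be the bijection from $\{U\in I(a,b)\}$ to $\{U\in I'(a,b)\}$ given by Lemma
\ref{lem:match}. Send $(\xi,a)$ to $(\Psi_{a,b}\xi,b)$ when $U(\xi)\in I(a,b)$. This is a
measure-preserving bijection, and its cost is tame by (T2).
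\end{proof}

\section{Changing a rule}\label{sec:rules}

A letter $\ell$ with source $x$ is \emph{left-recurrent} if it can be reached from every
letter with source $x$ by passing, one or more times, to the first letter of a
right-hand side. Every letter reached in this way from a left-recurrent letter is
left-recurrent. \emph{Right-recurrent} letters are defined using targets and last
letters. In this section we assume that there is a left-recurrent letter at every vertex
other than $\omega$, and a right-recurrent letter at every vertex other than $\iota$. We
fix a letter $t$ which is not a loop.

\begin{Lemma}\label{lem:prefix}
Let $\ell\neq t$ be left-recurrent with source $x$, and let $\alpha$ be a proper prefix of
a $t$-free descendant of $\ell$. Then every letter with source $x$ has a $t$-free scheme
each of whose results begins with $t$ or has $\alpha$ as a proper prefix. The symmetric
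statement holds for suffixes.
\end{Lemma}

\begin{proof}
Each letter with source $x$ has a $t$-free derivation with such a result: pass to first
letters until $t$ or $\ell$ is reached, and in the second case derive $\alpha$. Fix one
such derivation for each letter. Follow it as long as the random choices agree with it.
At the first disagreement, start again with the current first letter. Each attempt has
boundedly many steps and succeeds with probability bounded away from zero. So the total
cost is tame.
\end{proof}

The \emph{left spine} of a configuration consists of its first piece, the first piece of
the expansion of that piece, and so on. The right spine is defined similarly. The
\emph{signature} of a configuration records whether a piece of $X_t$ occurs on its left
spine, and whether one occurs on its right spine. It is unchanged by $t$-free moves. Under
the following condition, it is the only obstruction to changing the rule of $t$.

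\begin{Definition}
The grammar is \emph{$t$-mixing} if there is an inner word $c$ such that, using only
$t$-free moves,
\begin{enumerate}
\item[(M1)] $c$ is doubling;
\item[(M2)] every letter other than $t$ and $r$ has a descendant containing $c$ as a
subword;
\item[(M3)] every word of the form $czc$, with $z$ possibly empty, satisfies
$czc\approx c$ with cost tame in $|czc|$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{prop:change}
Assume that the grammar is $t$-mixing. Let $m'$ be a rule for $t$ such that the signature
has the same distribution on $X_{m_t}$ and on $X_{m'}$. Then replacing $m_t$ by $m'$ gives
an equivalent grammar.
\end{Proposition}

\begin{proof}
By (M1) and (M2), every left-recurrent letter other than $t$ has a $t$-free descendant
with a proper prefix ending in $c$. We fix one such prefix for each of them, and similarly
on the right.

Consider a right-hand side of either rule. If $t$ is left-recurrent, expand the first
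letter until it is $t$. Otherwise, apply Lemma \ref{lem:prefix} to the first letter, using
a fixed left-recurrent letter $\ell$ and its chosen prefix. Since $t$ cannot be reached from
$\ell$, the result begins with $t$ exactly when $t$ occurs on the left spine. In both
cases, if the result begins with $t$, apply Lemma \ref{lem:prefix} to its second letter. The
source of this letter is not the source of $t$, so we obtain the chosen prefix.

The word now has the form $PcR$, where $P$ depends only on the signature. Apply the doubling
scheme to get $PczcR$. Apply the symmetric procedure to $zcR$; it affects only the last two
letters and their descendants. Finally, apply the doubling scheme to the first $c$ once
more.

Thus, by $t$-free moves of tame cost, the part of $X_{m_t}$ with a given signature is
identified with
\[
X_P\times X_c\times Z\times X_{n}\times X_Q .
\]
Here the words $P$ and $Q$, which may be empty, depend only on the signature, and $n$ is a
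family of words of the form $czc$. The corresponding part of $X_{m'}$ has the same
description with a family $n'$. By hypothesis, $n$ and $n'$ have equal mass. By (M3),
$n\approx c\approx n'$. Apply Corollary \ref{cor:bijection} to the factors $X_c$ and $X_n$,
for each signature, and then Lemma \ref{lem:repl}.
\end{proof}

The following rules will be our targets.

\begin{Definition}
A rule for $t$ is \emph{left-full} if every letter with the source of $t$ and an inner target
begins some right-hand side, and every inner letter occurs in some right-hand side.
\emph{Right-full} rules are defined symmetrically. A rule is \emph{saturated} if it is
left-full and right-full and, in case $t$ is inner, the following holds. There are a word
$y$ without loops and an integer $K\ge1$ such that, for every word $z$ from the target of $t$
to its source, both
\begin{equation}\label{eq:sat}
t(yt)^{K|z|}\qquad\text{and}\qquad t(yt)^{K|z|}zt
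\end{equation}
are right-hand sides.
\end{Definition}

\begin{Lemma}\label{lem:exist}
Assume that any two inner vertices, equal or not, are joined by a non-empty word without
loops. Then $t$ has a saturated rule. It also has a left-full rule whose last letter is
distributed as for $m_t$, and a right-full rule whose first letter is distributed as for
$m_t$.
\end{Lemma}

\begin{proof}
Let $a$ be a letter with inner target and $b$ a letter with inner source. There is a family
of any prescribed mass whose words begin with $a$, end with $b$ and contain every inner
letter. Indeed, take words $apy^jqb$, $j\ge0$, where $p$ contains all inner letters and $y$
is a non-empty closed path, and choose their multiplicities greedily in order of $j$. Their
masses decrease geometrically, so the multiplicities are bounded, the prescribed mass is
exhausted, and the length has an exponential tail. Finite sums of such families give the
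left-full and right-full rules.

If there are $N$ letters, the words \eqref{eq:sat} with $|z|=j$ have total mass at most
$2N^j2^{-Kj}$. For large $K$, all these words together form a family of mass less than
$\mu_t$. Complete it as above.
\end{proof}

\begin{Remark}\label{rem:onesided}
Suppose that the grammar is $t$-mixing and that $t$ is left-recurrent. Then $t$ almost surely
occurs on the left spine, whatever its rule. The probability that it occurs on the right
spine depends only on the distribution of the last letter. So, by Proposition
\ref{prop:change}, we may replace $m_t$ by the left-full rule of Lemma \ref{lem:exist}. We
call this a \emph{left step} at $t$. Afterwards, every letter with the source of $t$ and an
inner target is left-recurrent. \emph{Right steps} are symmetric.

A left- or right-recurrent letter remains so after any step, and after any rule is replaced
by a saturated one. Indeed, none of these changes removes a possible first or last letter.
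\end{Remark}

\section{Orbit equivalence of closed subgroups}\label{sec:main}

\subsection{The grammar of an admissible subgroup}

Let $H$ be admissible, and let $L\ge4$ and $k\ge1$. We define a grammar $\Gamma(H,L,k)$ by
adding \emph{labels} $0,\dots,L-1$ to the graph of Section \ref{ss:graph}. Its inner vertices
are the pairs $(\tau,i)$, where $\tau$ is an inner vertex of that graph and $i$ is a label.
An edge $v$ from $\sigma$ to $\tau$ gives letters $v^{ij}$ from $(\sigma,i)$ to $(\tau,j)$.
The vertices $\iota$ and $\omega$ carry no label. The right-hand sides of $v^{ij}$ are
\[
v_0^{il}\,v_1^{lj},\qquad l=0,\dots,L-1 .
\]
Each has multiplicity one, except that the right-hand sides of $r$ have multiplicity $k$.
The mass of $r$ is $\frac12$. The other letters with source $\iota$ have mass $\frac1{2k}$,
and all remaining letters have mass $\frac1L$.

By Lemma \ref{lem:graph}, the letters $\ell_\tau^{ij}$ are left-recurrent, the letters
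$\rho_\tau^{ij}$ are right-recurrent, and the hypothesis of Lemma \ref{lem:exist} holds.

\begin{Lemma}\label{lem:action}
Let $G$ be a group containing $H$ with index $k$. In every model of $\Gamma(H,L,k)$, the space
$X_r$ carries an essentially free measure-preserving action of $G$. Its orbits are the classes
of the relation $d<\infty$, and $C^{-1}|g|\le d(x,gx)\le C|g|$.
\end{Lemma}

\begin{proof}
Write $X_r=Y\times\{1,\dots,k\}$, where $Y$ is the union of the spaces $X_w$ over the labelings
$w$ of $r_0r_1$. Repeated expansion attaches to $y\in Y$ a piece $y(I)$ for each cell
$I\ne[0,1]$. For each subdivision with at least two cells, this identifies $Y$ with the union
of the spaces $X_w$ over all labelings of the path spelled by the subdivision. The two
subdivisions in a tree-diagram of $h\in H$ spell the same path. So there is a unique point $hy$
with $(hy)(h(I))=y(I)$ for all small cells $I$. This defines a measure-preserving action of $H$
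on $Y$.

An element $h\ne1$ maps some cell $I$ linearly onto a cell disjoint from $I$. Given the labels of
a subdivision containing both cells, the pieces $y(I)$ and $y(h(I))$ are independent and
non-atomic. So they are almost surely different, and the action is essentially free. Using
tree-diagrams of generators, we get $d((y,a),(hy,b))\le C(|h|+1)$.

Conversely, consider a sequence of $n$ moves from $(y,a)$ to $(y',b)$. To each piece $z$ that
appears, with underlying edge $v$, we attach a map $\chi$ defined on $[0,1]$. It is the linear
map onto a cell of class $v$, followed by an element of $H$, and it satisfies
$z(I)=y(\chi(I))$ for all small cells $I$. In each configuration the images of these maps are
consecutive intervals. Start with the identity. In an expansion, restrict $\chi$ to the two
halves and rescale. In the inverse of an expansion, join the two maps; the result has the
required form because $H$ is closed. At the end, $\chi$ is an element $h\in H$ and $y'=h^{-1}y$.
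Being obtained by $n$ splittings and joinings, $h$ has a tree-diagram with $O(n)$ cells. By
Theorem \ref{thm:known}(2), $|h|=O(n)$.

Finally, a choice of coset representatives identifies $Y\times\{1,\dots,k\}$ with the induced
$G$-space $G\times_HY$, which has the stated properties.
\end{proof}

\subsection{Passing to a saturated grammar}

Fix $\Gamma=\Gamma(H,L,k)$. Let $\B$ be a finite set of additional letters on the same vertices,
with masses in $(0,\frac12]$. We assume that $\B$ contains no loops and that adding it gives an
alphabet. Let $\A$ consist of $\B$ and of the letters of $\Gamma$ which are not loops.

\begin{Proposition}\label{prop:sat}
The grammar $\Gamma$ is equivalent to every grammar on $\A$ all of whose rules are saturated.
\end{Proposition}

First we give each letter of $\B$ a rule whose right-hand sides are words of $\Gamma$ containing
all the inner letters of $\Gamma$, as in the proof of Lemma \ref{lem:exist}. By Lemma
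\ref{lem:elim}, the resulting grammar $\Gamma^+$ is equivalent to $\Gamma$. Recurrent letters of
$\Gamma$ are recurrent in $\Gamma^+$.

Call $v^{ij}$ \emph{essential} if $v$ is, and \emph{special} if in addition $i$ and $j$ are
distinct and non-zero. The next lemma uses the letters with a label $0$ to change the rules of
special letters.

\begin{Lemma}\label{lem:first}
Let $\Gamma'$ be obtained from $\Gamma^+$ by changing the rules of some special letters, in such a
way that left- and right-recurrent letters remain so. Then $\Gamma'$ is $t$-mixing for every
special letter $t$.
\end{Lemma}

\begin{proof}
\textbf{Step 1: the word $c$.} We begin in the unlabeled graph, and fix an inner vertex $o$. For
each inner vertex $\tau$, choose a non-empty proper prefix $a_\tau$ of a refinement of
$\ell_\tau$, ending at $o$. Choose also a non-empty proper suffix $b_\tau$ of a refinement of
$\rho_\tau$, beginning at $o$. These exist because the orbit $o$ is dense. Refinements of $a_\tau$
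and $b_\tau$ have the same properties. Let $c$ be a common refinement of $a_o$ and $b_o$.

After refining the paths $a_\tau$ and $b_\tau$, we may assume that all the paths
\[
a_o,\quad b_o,\quad b_\tau a_\tau,\quad b_\sigma v a_\tau
\qquad(v\text{ an essential edge from }\sigma\text{ to }\tau)
\]
are refinements of $c$. For the first three, use Lemma \ref{lem:graph}(1). For the last, Lemma
\ref{lem:graph}(2) gives a refinement $uvu'$ of $c$ with $u,u'$ non-empty. Replace $b_\sigma$ by a
common refinement with $u$, and $a_\tau$ by a common refinement with $u'$. There are finitely many
conditions, and each persists under further refinement.

Give all vertices of $c$ the label $0$, and write $o$ for $(o,0)$. For $x=(\tau,i)$, let $\alpha_x$
be $a_\tau$ with first label $i$ and all other labels $0$. Let $\beta_x$ be $b_\tau$ with last label
$i$ and all other labels $0$. Then
\begin{equation}\label{eq:words}
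\alpha_o,\quad \beta_o,\quad \beta_x\alpha_x,\quad \beta_xv\alpha_y
\qquad(v\text{ an essential letter from }x\text{ to }y)
\end{equation}
are $t$-free descendants of $c$ in $\Gamma'$, even for $v=t$. Indeed, every letter expanded in their
derivations has a label $0$, so it is not special. For the same reason, $\alpha_x$ is a proper prefix
of a $t$-free descendant of $\ell_\tau^{i0}$, and $c$ is a proper prefix of a $t$-free descendant of
$\ell_o^{00}$. The symmetric statements hold for $\beta_x$ and $c$ as suffixes.

Since $o$ is not an endpoint of $t$, Lemma \ref{lem:prefix}, applied at both ends, continues any
$t$-free scheme for $c$ to a doubling scheme. This proves (M1). By Corollary \ref{cor:event}, we also
get the following.
\begin{enumerate}
\item[$(*)$] For any $t$-free scheme for $c$, the results of any non-empty set of its derivations form
a family $m\approx c$.
\end{enumerate}
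In particular, all the words \eqref{eq:words} are $\approx c$. Also $cc\approx c$. Indeed, $cc$ and $c$
have a common refinement $c'c''$, where $c',c''$ are refinements of $c$, and each of $c'$, $c''$, $c'c''$
is $\approx c$.

\textbf{Step 2: a single letter.} Let $t$ go from $p$ to $q$. Call the words $\alpha_x$ and $t\alpha_q$
\emph{heads}, and the words $\beta_x$ and $\beta_pt$ \emph{tails}. Let $Q$ be a tail and $P$ a head. Since
$p\ne q$, any word of the form $QP$ or $QtP$ equals $\beta_x\alpha_x$ or $\beta_pt\alpha_q$. Hence
\begin{equation}\label{eq:junction}
QP\approx c\quad\text{and}\quad QtP\approx c\qquad\text{whenever these are words.}
\end{equation}

Let $v\ne t$ be an inner letter from $x$ to $y$. Expand it once and apply Lemma \ref{lem:prefix} to the
first letter, with the prefix $\alpha_x$. If the result begins with $t$, apply the lemma to the second
letter, with the prefix $\alpha_q$. The word now begins with a head, and the next letter has source $o$.
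Apply the lemma to that letter, with the prefix $c$. What follows this $c$ is non-empty and begins at $o$,
so it is not the single letter $t$. We can therefore apply the symmetric procedure to it. This gives a
$t$-free scheme for $v$ all of whose results have the form
\[
P\,czc\,Q,
\]
with $P$ a head and $Q$ a tail. For a letter with just one inner endpoint, the corresponding half of this
procedure still produces $c$. This proves (M2).

Suppose now that $v$ is essential. Condition on a value of $(P,Q)$ of positive probability, and let $W$ be
the resulting family of words $czc$. There is a scheme for $c$ which follows a derivation of
$\beta_xv\alpha_y$, stops if a random choice disagrees, and otherwise continues with the scheme for $v$. By
$(*)$, \eqref{eq:junction} and $cc\approx c$,
\[
c\approx\beta_xP\,W\,Q\alpha_y\approx cWc\approx W .
\]
There are at most four values of $(P,Q)$. So $X_v$ can be coupled, at tame cost, with a mixture of the
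normalized measures on the spaces $X_{PcQ}$.

\textbf{Step 3: an arbitrary word.} Consider a word $czc$. First expand the letters of $z$ which belong to
$\B$ or are not essential, until only essential letters remain. Their rules have not been changed, so by
Lemma \ref{lem:graph}(2) the cost and the new length are tame in $|czc|$. By (T2), we may thus assume that all
letters of $z$ are essential.

Use Step 2 to replace each letter of $z$ other than $t$ by a word $PcQ$. No two letters $t$ are adjacent, and
$z$ neither begins nor ends with $t$. So the word now consists of copies of $c$, separated by words
$\alpha_o$, $\beta_o$, $QP$ or $QtP$. Replace each of these by $c$, and then use $cc\approx c$ repeatedly. We
have composed $O(|czc|)$ couplings from a finite list. By (T1), the cost is tame in $|czc|$. This proves (M3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sat}]
Fix an essential edge $e$ from $\sigma$ to $\tau$, and let $e_1=e^{12}$, $e_2=e^{23}$, $e_3=e^{31}$. These
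letters have distinct sources and distinct targets.

\textbf{Step 1: three saturated rules.} For $(i,j)=(1,2),(2,3),(3,1)$ in turn, make a left step at
$\ell_\sigma^{ij}$ and a right step at $\rho_\tau^{ij}$. This is allowed by Lemma \ref{lem:first} and Remark
\ref{rem:onesided}. Now $e^{ij}$ is both left- and right-recurrent, so all rules for it give the same
signature. By Lemma \ref{lem:first} and Proposition \ref{prop:change}, we may replace its rule by a saturated
one.

\textbf{Step 2: removing the loops.} A loop has two equal labels, so its rule has not been changed. Its
expansion produces two letters with equal labels with probability $1/L$, and otherwise produces none. The
process of expanding loops is thus dominated by a branching process with at most two children and mean
$2/L<1$. Its size has an exponential tail. We eliminate the loops by Lemma \ref{lem:elim}, and obtain a grammar
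on $\A$. Recurrent letters which are not loops remain recurrent, and there are such letters at every vertex.
Full and saturated rules remain so.

\textbf{Step 3: mixing for every letter.} Consider this grammar, or any grammar obtained from it by replacing
rules by left-full or right-full ones, in which recurrent letters have remained recurrent and the rules of
$e_1,e_2,e_3$ are saturated. We claim that it is $t$-mixing for every $t\in\A$. Choose $c\in\{e_1,e_2,e_3\}$
whose source differs from that of $t$ and whose target differs from that of $t$.

Expand $c$ once. Then expand the first letter until it is $c$, and the last letter until it is $c$. This is a
doubling scheme, since $c$ is recurrent on both sides and is not a loop. It is $t$-free by the choice of $c$.
This proves (M1).

A right-hand side $w$ of $c$ which begins and ends with $c$ is the result of a derivation of this scheme, of
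probability at least $C^{-|w|}$. By Corollary \ref{cor:event}, $w\approx c$ with cost tame in $|w|$. Using the
words \eqref{eq:sat}, we get
\[
czc\approx c(yc)^{K|z|}zc\approx c,
\]
with cost tame in $|czc|$. This proves (M3).

For (M2), let $v\neq t$ be a letter. If $v\in\B$, or if its rule has been replaced, then $c$ occurs in one of its
right-hand sides. Otherwise, represent $v$ by a cell $I$. Choose a cell $I'$ in the interior of $I$, and a cell
$I''$ of class $e$ in the interior of $I'$. Consider the chain of halvings from $I$ to $I''$. Give the endpoints
of $I''$ the labels of $c$. Give all other new division points a label $l$ which is not a label of an endpoint
of $t$. Each cell strictly between $I$ and $I''$ in the chain has an endpoint labeled $l$, so its letter is not
$t$. Follow the chain until we reach $c$ or a letter whose rule has been replaced, expanding along the way any
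loops that appear. In either case we obtain a $t$-free descendant of $v$ containing $c$.

\textbf{Step 4: all the rules.} At each vertex other than $\omega$, choose a left-recurrent letter and make a left
step at it, unless its rule is already left-full. Then do the same on the right. This does not affect
$e_1,e_2,e_3$, so it is allowed by Step 3. Now every letter with an inner target is left-recurrent, while a letter
with target $\omega$ never occurs on the left spine of a right-hand side. The symmetric statements hold on the
right. So for every $t$ the signature is almost surely constant, and it is the same for all rules for $t$. By Step
3 and Proposition \ref{prop:change}, we can replace the rules, one at a time, by the prescribed saturated rules.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:admissible}, we may assume that $G_i$ contains an admissible group $H_i$ with finite index $k_i$.
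Let $n_i$ be the number of $H_i$-orbits in $\D$, and put
\[
\Gamma_1=\Gamma(H_1,4n_2,k_1),\qquad \Gamma_2=\Gamma(H_2,4n_1,k_2).
\]
Both grammars have $4n_1n_2$ inner vertices. Identify these two sets of vertices in any way, and identify
$\iota$, $\omega$ and $r$ with their namesakes. Let $\A$ consist of the letters of both grammars which are not
loops. By Lemma \ref{lem:exist}, there is a grammar on $\A$ with all rules saturated. By Proposition
\ref{prop:sat}, it is equivalent to $\Gamma_1$ and to $\Gamma_2$.

So any model of $\Gamma_1$ is equivalent to a model of $\Gamma_2$. By Lemma \ref{lem:action}, the groups $G_1$ and
$G_2$ act essentially freely on the same space $X_r$, and the word metrics on their orbits satisfy
$d_1\preceq d_2$ and $d_2\preceq d_1$. Hence the orbits coincide, and $|c(g,x)|$ is tame for each generator $g$ of
either group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fn}]
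The group $F$ satisfies the hypotheses of Theorem \ref{thm:main}. Let $n\geq3$. Replacing each caret of the
infinite $n$-ary tree by a right vine with $n$ leaves gives the infinite binary tree. This induces a homeomorphism
of $[0,1]$ which conjugates $F_n$ onto Jones' subgroup $\arr F_{n-1}\le F$ (see \cite{GS2} and
\cite[Section 1]{G3}). This subgroup is closed \cite[Section 7]{G2}. Like $F_n$, it is finitely generated, acts
minimally, and for each endpoint has an element whose germ is non-trivial at that endpoint and trivial at the
other. So its image under $\pi_{\ab}$ has rank two, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
If the subgroup has infinite index, it satisfies the hypotheses of Theorem \ref{thm:main} by Theorem
\ref{thm:closed}. If it has finite index, it contains $\pi_{\ab}^{-1}(q\Z^2)$ for some $q\geq1$, and this subgroup
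is admissible.
\end{proof}

\section{Final Remarks and Open Problems}\label{sec:open}

\begin{Remark}
One of the two actions can be taken to be a Bernoulli shift. The grammar $\Gamma(F,L,1)$ has a model in which each
$X_t$ is $\{0,\dots,L-1\}^{\D}$, with a multiple of the uniform product measure, and expansion restricts a labeling
to the two halves of the interval. So the shift action of $F$ on $\{0,\dots,4n-5\}^{\D}$ has the same orbits as an
essentially free action of $F_n$, with tame cocycles. In particular, the actions can be chosen to be ergodic.
\end{Remark}

Our construction does not give bounded cocycles, since the number of moves in Lemmas \ref{lem:match} and
\ref{lem:prefix} is unbounded. We have made no attempt to optimize the exponent $\alpha$.

\begin{Problem}
Can an orbit equivalence between $F$ and $F_3$ have cocycles with exponential tails? Can it have bounded cocycles?
\end{Problem}

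Minimality is used in Lemma \ref{lem:graph}, and the lemma fails for point stabilizers, such as the stabilizer
$F\times F$ of $\frac12$.

\begin{Problem}
Classify up to integrable measure equivalence the finitely generated maximal subgroups of $F$ which do not act
minimally. Are there finitely many classes?
\end{Problem}

\end{document}
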